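\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathbf{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Qbar}{\overline{\Q}}
\newcommand{\rhobar}{\overline{\rho}}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dv}{div}

\title[Non-rationality of twists of $\cA_2(3)$ by hand]{Non-rationality of twists of the Siegel modular variety of genus $2$ and level $3$, by hand}
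\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\rhobar: G_{\Q} \to \GSp_4(\F_3)$ have cyclotomic similitude character, and let $\cA_2(\rhobar)$ parametrize principally polarized abelian surfaces with $3$-torsion $\rhobar$. Calegari and Chidambaram proved by a machine computation that $\cA_2(\rhobar)$ is not rational over $\Q$ once the image of $\rhobar$ has more than $96$ elements, and that for surjective $\rhobar$ the least degree of a rational cover is $6$. We give a short proof that needs no computer. The obstructions come from the divisors of two explicit functions on the Burkhardt quartic.
\end{abstract}

\maketitle

\section{Introduction}

Let $\rhobar: G_{\Q} \to \GSp_4(\F_3)$ be a continuous representation whose similitude character is the mod-$3$ cyclotomic character. Principally polarized abelian surfaces $A$ with a symplectic isomorphism $A[3] \simeq \rhobar$ have a moduli space $\cA_2(\rhobar)$, which is a twist of the Siegel threefold $\cA_2(3)$. By a \emph{rational cover} we mean a dominant rational map $\PP^3 \dashrightarrow \cA_2(\rhobar)$ defined over $\Q$.

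Bruin and Nasserden~\cite{BN} showed that $\cA_2(3)$ is rational over $\Q$, and asked which twists share this property. Boxer, Calegari, Gee, and Pilloni~\cite[Prop.~10.2.3]{BCGP} showed that every $\cA_2(\rhobar)$ has a rational cover of degree at most $6$; see also~\cite{BF}. In the opposite direction, Calegari and Chidambaram~\cite{CC} proved the following two theorems.

\begin{theorem}\label{thm:large}
If $\im(\rhobar)$ has more than $96$ elements, then $\cA_2(\rhobar)$ is not rational over $\Q$.
\end{theorem}

\begin{theorem}\label{thm:surj}
If $\rhobar$ is surjective, then every rational cover of $\cA_2(\rhobar)$ has degree divisible by $6$. Hence $\cA_2(\rhobar)$ is not rational over $\Q$, and the least degree of a rational cover is exactly $6$.
\end{theorem}

Their proof extracts the Picard lattice $M$ of a compactification of $\cA_2(3)$, which has rank $61$, from the intersection numbers of Hoffman and Weintraub~\cite{HW}. It then uses \texttt{Magma} to list the $116$ conjugacy classes of subgroups of $\PSp_4(\F_3)$ and to find the cohomology of $M$ and its dual for each. Later work on the equivariant geometry of the Burkhardt quartic~\cite{CTZ} relies on the resulting table.

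We keep the obstruction $H^1(P,M)$, but we never determine $M$, or even its rank, and we do not list subgroups. For three subgroups $P$, of orders $3$, $4$, and $4$, we write down a cocycle. We show that it is not a coboundary by restricting it to a fixed cubic curve in the first case, and to two fixed points in the other cases. This proves Theorem~\ref{thm:surj}. Sylow theory then shows that every subgroup of $\PSp_4(\F_3)$ of order greater than $24$ contains a conjugate of one of the three, which proves Theorem~\ref{thm:large}.

Beyond textbook material, we use the classical description of the Burkhardt quartic recalled in~\S\ref{sec:strategy}, and two facts about elements of $\PSp_4(\F_3)$ recalled in~\S\ref{sec:groups}. As in~\cite{CC}, the upper bound in Theorem~\ref{thm:surj} is the result of~\cite{BCGP} quoted above.

\subsection{Acknowledgments}
The obstruction is Manin's~\cite{Manin}. Its application to this problem, including the use of pullback and pushforward to bound degrees, is due to~\cite{CC}. The table in that paper suggested which three subgroups to try, although no proof below depends on it. Lemmas~\ref{lem:degree}--\ref{lem:crit} are known in substance (see~\cite{CC,HW}), and we include direct proofs. The idea of detecting $H^1(P,\Pic)$ on a fixed curve of positive genus comes from the work of Bogomolov and Prokhorov on surfaces~\cite{BP}. Kresch and Tschinkel~\cite{KT}, and Pirutka and Zhang~\cite{PZ}, compute such groups from fixed loci more generally, by means of Brauer groups of quotient stacks.

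\section{Strategy}\label{sec:strategy}

We use Manin's obstruction in the following form.

\begin{lemma}\label{lem:degree}
Let $Z$ be a smooth projective variety over a number field $K$, and let $\PP^n \dashrightarrow Z$ be a dominant rational map over $K$ of finite degree $d$. Then $d$ annihilates $H^1(G_K,\Pic Z_{\Qbar})$.
\end{lemma}

\begin{proof}
Let $Y$ be the normalization of the graph, with projection $\phi: Y \to Z$. The birational morphism $Y \to \PP^n$ is an isomorphism away from a subset of $\PP^n$ of codimension at least $2$. Hence the Weil divisor class group $\Cl Y_{\Qbar}$ is freely generated by the pullback of a hyperplane and the exceptional prime divisors. Since $G_K$ permutes this basis, Shapiro's lemma gives $H^1(G_K,\Cl Y_{\Qbar}) = 0$. Multiplication by $d$ on $\Pic Z_{\Qbar}$ equals $\phi_*\phi^*$, and so factors through $\Cl Y_{\Qbar}$.
\end{proof}

Let $\omega$ be a primitive cube root of unity, let $E = \Q(\omega)$, and write $s_k$ for the $k$th elementary symmetric polynomial. The Burkhardt quartic over $E$ is
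$$B: \quad s_1(x_1,\ldots,x_6) = s_4(x_1,\ldots,x_6) = 0,$$
viewed in the space $\PP^4 = \{s_1 = 0\}$. The following facts are classical; see~\cite{Baker} and \cite[Ch.~5]{Hunt}, and for fields of definition \cite[\S1, \S3]{BN} and \cite[\S\S2--3]{BF}.
\begin{enumerate}
\item The group $G$ of projective automorphisms of $B$ is isomorphic to $\PSp_4(\F_3)$, of order $25920 = 2^6 \cdot 3^4 \cdot 5$, and acts through a five-dimensional linear representation. It contains the group $S_6$ of permutations of the $x_i$.
\item There is a $G$-equivariant birational map $\cA_2(3) \dashrightarrow B$ over $E$.
\item The singularities of $B$ are $45$ ordinary double points, the \emph{nodes}, and $G$ permutes them transitively. The $15$ nodes of the \emph{first kind} are the permutations of $(1:-1:0:0:0:0)$. The $30$ nodes of the \emph{second kind} are the permutations of $(1:1:\omega:\omega:\omega^2:\omega^2)$.
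\end{enumerate}
The substitution $x_i = y_0 - \omega^i y_1 - \omega^{-i} y_2$, $x_{i+3} = -y_0 + \omega^i y_3 + \omega^{-i} y_4$, for $i = 1,2,3$, gives the other usual equation
\begin{equation}\label{eq:y}
y_0(y_0^3 + y_1^3 + y_2^3 + y_3^3 + y_4^3) + 3y_1y_2y_3y_4 = 0.
\end{equation}
In these coordinates, the group $\langle (123) \rangle$ is generated by $\diag(1,\omega,\omega^2,1,1)$.

\subsection{Picard group}
Let $X$ be the blow-up of $B$ at the nodes. It is a smooth projective $G$-variety over $E$, with a smooth quadric surface $F_n$ above each node $n$. Put $M = \Pic X_{\Qbar}$.

\begin{lemma}\label{lem:galois}
The Galois group $G_E$ acts trivially on $M$.
\end{lemma}

\begin{proof}
We show that $M$ is generated by divisors defined over $E$. On each of the hyperplanes $y_0 = 0$ and $y_4 = -\omega^j y_0$, the quartic~\eqref{eq:y} splits into linear factors over $E$. The complement $U \subset B$ of these hyperplanes is the family of affine cubic surfaces
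$$y_1^3 + y_2^3 + y_3^3 + 3\lambda y_1y_2y_3 + (1+\lambda^3) = 0, \qquad \lambda^3 \ne -1,$$
where $y_0 = 1$ and $\lambda = y_4$. All of them have smooth projective closure. Thus $U$ is an open subset of $X$, and the components of its complement are defined over $E$.

The fibres of $U$ are geometrically integral and are principal divisors, so $\Pic U_{\Qbar}$ is the Picard group of the generic fibre over $\Qbar(\lambda)$. The $27$ lines on that surface are
$$\zeta_k y_k = -1, \quad \zeta_i y_i + \zeta_j y_j = -\lambda,$$
where $\{i,j,k\} = \{1,2,3\}$ and $\zeta_1,\zeta_2,\zeta_3$ are cube roots of unity with product $1$. The lines on a smooth cubic surface generate its Picard group, and these lines are defined over $E(\lambda)$.
\end{proof}

The restriction of $\rhobar$ to $G_E$ lands in $\Sp_4(\F_3)$. Let $\varrho: G_E \to G$ be the induced map, and let $H$ be its image. Over $E$, the variety $\cA_2(\rhobar)$ is birational to the twist $X_{\varrho}$ of $X$ by $\varrho$.

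\begin{lemma}\label{lem:crit}
The degree of any rational cover of $\cA_2(\rhobar)$ annihilates $H^1(P,M)$ for every subgroup $P \subset G$ that is conjugate to a subgroup of $H$.
\end{lemma}

\begin{proof}
We may assume that $P \subset H$. Define $K$ by $G_K = \varrho^{-1}(P)$. By Lemma~\ref{lem:galois}, the geometric Picard group of $X_{\varrho}$ is $M$, with $G_K$ acting through its quotient $P$. Inflation embeds $H^1(P,M)$ in $H^1(G_K,M)$, and Lemma~\ref{lem:degree} applies.
\end{proof}

\subsection{Cohomological Obstructions}
For distinct $i,j,k$, put $\ell_{ij} = x_j - \omega x_i$, and let $\Pi_{ijk} \subset \PP^4$ be the plane $\ell_{ij} = \ell_{jk} = 0$. These planes are indexed by the cyclically ordered triples $(i,j,k)$. On $\Pi_{ijk}$, the polynomials $s_1$ and $s_2$ in $x_i,x_j,x_k$ vanish, as does the sum of the other three coordinates. Hence $\Pi_{ijk} \subset B$. The quartic surface $B \cap \{\ell_{ij} = 0\}$ contains four such planes, and is therefore their sum. Using the same names for strict transforms, we obtain on $X$
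\begin{equation}\label{eq:div}
\dv(\ell_{ij}) = \sum_{k \ne i,j} \Pi_{ijk} + \sum_{\ell_{ij}(n) = 0} F_n.
\end{equation}
Recall that $H^1$ of a finite cyclic group $\langle g \rangle$ is the kernel of the norm modulo the image of $1-g$.

\begin{lemma}\label{lem:three}
$H^1(\langle (123) \rangle, M) \ne 0$.
\end{lemma}

\begin{proof}
Let $\gamma = (123)$. The nodes fixed by $\gamma$ are the three nodes with $x_1 = x_2 = x_3 = 0$, and neither $\ell_{45}$ nor $\ell_{56}$ vanishes at any of them. Since $\Pi_{456} = \Pi_{564}$, formula~\eqref{eq:div} gives
$$\dv(\ell_{45}/\ell_{56}) = (1+\gamma+\gamma^2)D, \qquad D = \Pi_{451} - \Pi_{561} + \sum a_n F_n,$$
for some integers $a_n$, where the sum is over nodes not fixed by $\gamma$. So $[D] \in M$ has norm zero.

The plane $\Lambda = \{x_1 = x_2 = x_3\} = \{y_1 = y_2 = 0\}$ is fixed pointwise by $\gamma$. By~\eqref{eq:y}, it meets $B$ in the line $y_0 = 0$ and the genus one curve
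$$C: \quad y_0^3 + y_3^3 + y_4^3 = 0.$$
Identify $C$ with its strict transform. Since $\gamma$ acts trivially on $C$, the restriction map $M \to \Pic C_{\Qbar}$ kills $(1-\gamma)M$.

The curve $C$ misses the $F_n$ that occur in $D$. The planes $\Pi_{451}$ and $\Pi_{561}$ meet $\Lambda$ transversally in $\PP^4$, at the points
$$p = (1:1:1:\omega:\omega^2:-2), \qquad p' = (1:1:1:-2:\omega:\omega^2)$$
respectively. These are not nodes, and they lie on $C$ because $y_0 \ne 0$. Thus $[D]$ restricts to $[p-p']$, which is non-zero because $C$ has genus one. Hence $[D] \notin (1-\gamma)M$.
\end{proof}

At the prime $2$ we use the four-groups
$$V_1 = \langle (12),\ (34)(56) \rangle, \qquad V_2 = \langle (12)(34),\ (34)(56) \rangle.$$

\begin{lemma}\label{lem:two}
$H^1(V_1,M) \ne 0$ and $H^1(V_2,M) \ne 0$.
\end{lemma}

\begin{proof}
Write either group as $V = \langle \sigma,\tau \rangle$, where $\tau = (34)(56)$ and $\sigma$ is $(12)$ or $(12)(34)$. Inflation embeds $H^1(V/\langle\sigma\rangle, M^{\sigma})$ in $H^1(V,M)$. So it suffices to find a class in $M^{\sigma}$ that is killed by $1+\tau$ and does not lie in $(1-\tau)M^{\sigma}$. Consider the $V$-invariant function
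$$f = \frac{\ell_{12}\ell_{21}}{\ell_{56}\ell_{65}} = \frac{x_1^2 + x_1x_2 + x_2^2}{x_5^2 + x_5x_6 + x_6^2}.$$

We claim that every component of $\dv(f)$ preserved by some $g \in \{\tau,\sigma\tau\}$ has even multiplicity. We go through the terms of~\eqref{eq:div}. The involution $g$ fixes at most two indices, so it preserves no cyclically ordered triple, and hence no $\Pi_{ijk}$. At a node of the first kind, $\ell_{ij}$ vanishes if and only if $\ell_{ji}$ does. If $g$ fixes a node of the second kind, it scales the coordinate vector by a cube root of unity, which must be $1$. This forces $x_1 = x_2$, $x_3 = x_4$, and $x_5 = x_6$, so none of the four linear forms vanishes there. The claim follows.

Consequently there is a divisor $D$, supported on the components of $\dv(f)$, with
$$\sigma D = D, \qquad D + \tau D = \dv(f).$$
Indeed, a $V$-orbit of components either has even multiplicity, which we halve, or consists of two $\langle\sigma\rangle$-orbits exchanged by $\tau$, of which we keep one. We choose halving whenever it is possible. The class $[D] \in M^{\sigma}$ is killed by $1+\tau$.

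Let $F$ and $F'$ be the exceptional divisors above $(1:-1:0:0:0:0)$ and $(0:0:0:0:1:-1)$. They are the quadrics $s_2(x_3,x_4,x_5,x_6) = 0$ and $s_2(x_1,x_2,x_3,x_4) = 0$. Choose $c$ with $c^2+4c+1 = 0$, and define points $z \in F$ and $z' \in F'$ by
$$z: \ (x_3:x_4:x_5:x_6) = (1:1:c:c), \qquad z': \ (x_1:x_2:x_3:x_4) = (c:c:1:1).$$
Both are fixed by $V$. Local equations for $F$ at $z$ and for $F'$ at $z'$ are
$$u = \frac{x_3+x_4}{x_1-x_2}, \qquad u' = \frac{x_3+x_4}{x_5-x_6},$$
and they satisfy $\sigma u = -u$ and $\sigma u' = u'$. The function $fu^2$ is a unit at $z$, with value $1/(3c^2)$, and $f/(u')^2$ is a unit at $z'$, with value $3c^2$. Therefore $D = -F$ near $z$, and $D = F'$ near $z'$.

Now let $\LL$ be any line bundle with class in $M^{\sigma}$. An isomorphism $\sigma^*\LL \simeq \LL$ acts by scalars on the fibres at $z$ and $z'$. It is unique up to a constant, so the ratio $\delta(\LL)$ of the two scalars is well defined. This gives a homomorphism $\delta: M^{\sigma} \to \Qbar^{\times}$. Since $\tau$ commutes with $\sigma$ and fixes both points, $\delta(\tau^*\LL) = \delta(\LL)$. Thus $\delta$ is trivial on $(1-\tau)M^{\sigma}$. But $\OO(D)$ is generated by $u$ at $z$ and by $1/u'$ at $z'$, so $\delta(\OO(D)) = -1$.
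\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surj}]
Here $H = G$. The group in Lemma~\ref{lem:three} is a non-zero $3$-group, and those in Lemma~\ref{lem:two} are non-zero $2$-groups. By Lemma~\ref{lem:crit}, the degree of a rational cover is divisible by $6$. A cover of degree at most $6$ exists by~\cite[Prop.~10.2.3]{BCGP}.
\end{proof}

\section{Subgroups}\label{sec:groups}

Restricting $\rhobar$ to $G_E$ halves the order of the image, and dividing by $\pm 1$ at most halves it again. So $|\im(\rhobar)| > 96$ implies $|H| > 24$. By Lemmas~\ref{lem:crit}, \ref{lem:three}, and~\ref{lem:two}, the next lemma therefore rules out a rational cover of degree $1$, and completes the proof of Theorem~\ref{thm:large}.

\begin{lemma}\label{lem:groups}
Every subgroup $H \subset G$ of order greater than $24$ contains a conjugate of $\langle (123) \rangle$, $V_1$, or $V_2$.
\end{lemma}

We use two facts from the character table of $G \simeq U_4(2)$~\cite{Atlas}. The orders of the elements of $G$ are $1,2,3,4,5,6,9,12$. The elements of order $3$ with trace $2$ in the five-dimensional representation form a single conjugacy class, which is that of $(123)$.

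\begin{proof}
Suppose that $H$ is a counterexample. We are free to replace it by a conjugate in each step.

\medskip
\emph{Step 1: $16$ does not divide $|H|$.}
The group $G$ preserves the standard Hermitian form in the $x_i$, because $S_6$ acts irreducibly. Call a set of five mutually orthogonal nodes a \emph{frame}. (These are the classical Jordan pentahedra~\cite{Baker}.) Writing $e_i$ for the coordinate vectors, one frame is
$$n_1 = e_1-e_2, \quad n_2 = e_3-e_4, \quad n_3 = e_5-e_6, \quad n_4 = (1,1,\omega,\omega,\omega^2,\omega^2), \quad n_5 = \overline{n_4}.$$
The nodes orthogonal to $n_1$ are the twelve with $x_1 = x_2$. They complete $n_1$ to exactly three frames, obtained from this one by permuting $x_3,\ldots,x_6$. So $G$ is transitive on pairs consisting of a frame and one of its nodes, and there are $45 \cdot 3/5 = 27$ frames.

The stabilizer $N$ of our frame therefore has order $960$. Its image in $S_5$ is transitive and contains the $3$-cycle induced by $(135)(246)$, so it contains $A_5$. The reflections in the $n_i$ are conjugates of $(12)$, and generate a group $A$ of order $16$ in the kernel. Comparing orders gives $N/A = A_5$.

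Identify $A$ with the group of even subsets of $\{1,\ldots,5\}$, a subset acting by changing the signs of the corresponding $n_i$. Then $V_1$ is generated by the pairs $\{2,3\}$ and $\{4,5\}$, and $V_2$ by the pairs $\{1,2\}$ and $\{2,3\}$. Hence any two distinct pairs generate a conjugate of $V_1$ or $V_2$.

Since $N$ has odd index, we may assume that it contains a Sylow $2$-subgroup $S$ of $H$. Then $S \cap A$ contains at most one pair. If it contains none, then $|S \cap A| \le 2$, because two distinct $4$-subsets add up to a pair; and the image of $S$ in $A_5$ has order at most $4$. If it contains one, then it has at most $1+1+5$ elements, hence at most $4$; and the image of $S$ in $A_5$ preserves that pair, so has order at most $2$. In both cases $|S| \le 8$.

\medskip
\emph{Step 2: no element of $H$ cyclically permutes the involutions of a four-group in $H$.}
Let $V \subset G$ be any four-group whose involutions are cyclically permuted by an element of $G$, and let $\widetilde{V} \subset \Sp_4(\F_3)$ be its preimage. The six elements of $\widetilde{V} \smallsetminus \{\pm 1\}$ have the same square, so $\widetilde{V}$ is $(\Z/2\Z)^3$ or the quaternion group $Q_8$. The former is impossible: its joint eigenspaces in $\F_3^4$ would be symplectic, so there would be at most two of them.

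Thus $\F_3^4 = R \otimes W$, where $R$ is the absolutely irreducible two-dimensional representation of $Q_8$ with its symplectic form, and $W$ is a plane with a non-degenerate symmetric form. There are two such planes up to isometry, so there are at most two conjugacy classes of such $V$. Moreover, the centralizer of $\widetilde{V}$ is the $2$-group $\mathrm{O}(W)$, and $\Aut(Q_8) \simeq S_4$. So the Sylow $3$-subgroups of $N_G(V)$ have order $3$.

Two examples are $V_2$, normalized by $(135)(246)$, and $V_3 = \langle (12)(34),(13)(24) \rangle$, normalized by $(123)$. They are not conjugate, since the three isolated fixed points in $\PP^4$ are nodes for $V_2$ and are not nodes for $V_3$. So if the assertion of this step failed, we could take the four-group to be $V_3$. Then $H$ would contain a Sylow $3$-subgroup of $N_G(V_3)$, that is, a conjugate of $\langle (123) \rangle$.

\medskip
\emph{Step 3: $9$ does not divide $|H|$.}
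In the coordinates~\eqref{eq:y}, a Sylow $3$-subgroup of $G$ is $T \rtimes \langle \pi \rangle$, where $\pi$ permutes $y_1,y_2,y_3$ cyclically and
$$T = \left\{ \diag(1,\omega^{a_1},\ldots,\omega^{a_4}) \ : \ a_i \in \F_3,\ \textstyle\sum a_i = 0 \right\}.$$
These matrices have determinant $1$ and order prime to $5$, so they are the matrices of the five-dimensional representation.

A subgroup of index $3$ in $T$ is given by an equation $\sum c_i a_i = 0$. Two of the four coefficients in $\F_3$ agree, say $c_i = c_j$. So the subgroup contains the element with $a_i = 1$, $a_j = -1$, and other exponents zero. A permutation of $y_1,\ldots,y_4$ conjugates this element to $(123)$. Hence $|H \cap T| \le 3$.

Suppose that $9$ divides $|H|$, and that $S \subset T \rtimes \langle\pi\rangle$ is a Sylow $3$-subgroup of $H$. Then $|S| = 9$, and $S$ contains an element $g = \diag(1,\omega^{a_1},\ldots,\omega^{a_4})\pi$. It has trace $1+\omega^{a_4}$, and $g^3 = \diag(1,\zeta,\zeta,\zeta,1)$ with $\zeta = \omega^{-a_4}$. If $a_4 = 0$, then $g$ has order $3$ and trace $2$, which is excluded. So $g$ generates $S$. It is not conjugate to its inverse, because the trace of $g^3$ is not real.

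Since $\Aut(S)$ is cyclic of order $6$, it follows that $S$ is central in $N_H(S)$. By Burnside's transfer theorem, $S$ has a normal complement $Q$ in $H$, and $|Q|$ divides $40$ by Step~1. As $G$ has no element of order $18$ or $45$, the element $g$ centralizes no non-trivial element of $Q$. Hence $|Q| \equiv 1 \bmod 3$, and $|Q|$ is $4$, $10$, or $40$. The first case contradicts Step~2. In the other two, $Q$ has a unique subgroup of order $5$, which $g$ would centralize.

\medskip
\emph{Step 4.}
By Steps~1 and~3, $|H|$ is $30$, $40$, $60$, or $120$. There are no elements of order $10$ or $15$, so a Sylow $5$-subgroup of $H$ is its own centralizer, and its normalizer has order at most $20$. It is therefore not normal, and there are six such subgroups. The kernel of the action of $H$ on them has order prime to $5$, so it centralizes each of them and is trivial. Thus $H$ is a transitive group of degree $6$ that contains a $5$-cycle and has order at most $120$. Such a group is $\PSL_2(\F_5) \simeq A_5$ or $\PGL_2(\F_5) \simeq S_5$. Both contain $A_4$, contradicting Step~2.
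\end{proof}

We close by comparing with the table in~\cite[\S3]{CC}. The groups $\langle (123) \rangle$, $V_1$, and $V_2$ are numbered $6$, $11$, and $10$ there. An entry in the LCM column of that table is divisible by $3$ exactly when the subgroup contains a conjugate of the first, and is even exactly when it contains a conjugate of one of the other two. So Lemmas~\ref{lem:three} and~\ref{lem:two} recover every degree bound in that column. One further class, number $63$, is shown in~\cite{CC} to give non-rational twists by a different method. It has order $24$, so it lies outside both theorems, and we have not treated it.

The table records the $2$-torsion for the classes $10$ and $11$ under the dual of $M$, whereas Lemma~\ref{lem:two} finds it for $M$ itself. The last two columns thus appear to be interchanged. This does not affect the conclusions of~\cite{CC}, which use those columns symmetrically.

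\end{document}
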